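\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Algebraic approximation of neighborhoods of curves}
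\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a compact curve, possibly singular, in a complex manifold of dimension $n\geq 3$. We prove that a neighborhood of $C$ is the central fiber of a holomorphic family in which a dense set of fibers are open subsets of smooth rational projective varieties. The family can be taken constant along $C$ to any prescribed order, and there is no hypothesis on the genus or on the normal bundle. As a consequence, every one-dimensional projective scheme of embedding dimension at most $n$ embeds in a smooth rational projective $n$-fold. Both statements are false for $n=2$, where we prove the first one with immersions in place of embeddings.
\end{abstract}

\maketitle

\section*{Introduction}

A neighborhood of a compact curve $C$ in a complex manifold $S$ can be very far from algebraic. Falla Luza and Loray \cite{FL} found neighborhoods of rational curves in surfaces with no foliation and no non-constant meromorphic function. The examples of Lvovski \cite{Lv} and of Falla Luza, Loray and Sad \cite{FLS} show that even two independent meromorphic functions do not make a surface neighborhood algebraic. In every dimension $n\geq2$, Falla Luza and Rosas \cite{FR} have built neighborhoods carrying exactly $\ell$ codimension one foliations, for each $0\leq\ell\leq n$, whereas an open subset of a projective manifold carries infinitely many; see also \cite{FLP}.

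One would like to know how the algebraic neighborhoods sit among all neighborhoods. For rational curves of given positive self-intersection in surfaces they are very rare: they depend on finitely many parameters \cite[Proposition 3.3]{Lv}, inside an infinite dimensional moduli space \cite{Mis}. We show that from dimension three on they are always dense.

By a \emph{compact curve} in $S$ we mean a compact connected reduced analytic subspace $C$ of dimension one; it may be singular or reducible. Its $k$-th infinitesimal neighborhood $C(k)$ is the subspace defined by $\II_C^{k+1}$. A \emph{deformation of $(S,C)$ constant to order $k$} consists of a holomorphic submersion $\Ss\to\Delta$ from a complex manifold onto a disc centered at $0$, with fibers $S_\tau$, a closed embedding $C(k)\times\Delta\hookrightarrow\Ss$ over $\Delta$, and a biholomorphism from $S_0$ onto a neighborhood of $C$ in $S$ which is the identity on $C(k)$.

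\begin{THM}\label{thm:A}
Let $C$ be a compact curve in a complex manifold $S$ of dimension $n\geq3$, and let $k\geq0$. There exist a deformation $\Ss\to\Delta$ of $(S,C)$, constant to order $k$, and a dense subset $\Delta_{\mathrm{alg}}\subset\Delta$ such that, for every $\tau\in\Delta_{\mathrm{alg}}$:
\begin{enumerate}[(1)]
\item the whole fiber $S_\tau$ is biholomorphic to an open subset of a smooth projective variety $X_\tau$;
\item $X_\tau$ is rational; more precisely, there is a birational morphism $X_\tau\to\Pp^n$ which is an isomorphism over the complement of two points.
\end{enumerate}
\end{THM}

In particular, on a \emph{fixed} neighborhood of $C$, the complex structure of $S$ is a $C^\infty$ limit of complex structures induced by open embeddings in rational projective manifolds. This applies for instance to the manifolds of \cite{FR} of dimension at least three.

Theorem \ref{thm:A} solves the analogue, for germs along curves, of Kodaira's problem of algebraic approximation. For compact K\"ahler manifolds that problem has a positive answer in dimensions two \cite{Ko2} and three \cite{Lin}, and a negative one in higher dimension \cite{Vo}. For open manifolds, the closest earlier results concern the Stein case: by Stout \cite{St}, relatively compact domains in Stein manifolds are open subsets of affine manifolds, and \cite{DLS,Le} give general algebraic approximation theorems in this setting. These results rest on the abundance of holomorphic functions, which is missing here.

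It is not enough to replace the transition maps of $S$ by algebraic ones: the surfaces in \cite[Section 3.1]{FLS} are glued by birational maps and are not algebraizable. We cover a neighborhood of $C$ by two charts, and send both to $\Pp^n$ by birational \emph{morphisms} $\CC^n\to\Pp^n$ whose exceptional divisors all collapse to a single point at infinity. A variant of the theory of Anders\'en and Lempert \cite{AL,FoR} shows that there are enough such morphisms to approximate the gluing. Blowing up suitable ideals at the two points turns them into open embeddings. The two charts might still overlap in unwanted places. We arrange that each morphism preserves one coordinate, which confines the unwanted overlap to a compact set, and we remove it by a shear in a third coordinate. Finally, a finite number of extra parameters lets us recover the curve together with its $k$-th neighborhood.

Our second result is a purely algebraic consequence.

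\begin{THM}\label{thm:B}
Let $Z$ be a connected projective scheme of dimension one over $\CC$, not necessarily reduced, and let $n\geq3$. Then $Z$ embeds in a smooth projective variety of dimension $n$ if and only if $\dim T_pZ\leq n$ for every closed point $p\in Z$. In this case the variety can be chosen rational.
\end{THM}

For reduced curves this follows from a generic projection to $\Pp^n$, and smooth curves even embed in every smooth rationally connected threefold \cite{San}. Projection fails for non-reduced curves such as $C(k)$, whose tangent spaces have dimension $n$ at every point.

Theorems \ref{thm:A} and \ref{thm:B} are false for $n=2$ (Remark \ref{rem:sharp}), but only injectivity is lost.

\begin{THM}\label{thm:C}
Let $C$ be a compact curve in a smooth complex surface $S$, and let $k\geq0$. There is a deformation $\Ss\to\Delta$ of $(S,C)$, constant to order $k$, such that for a dense set of $\tau\in\Delta$ the fiber $S_\tau$ admits a locally biholomorphic map to a smooth rational projective surface.
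\end{THM}

Thus, in every dimension $n\geq2$, neighborhoods with $n$ independent meromorphic functions are dense. Moreover, no infinitesimal neighborhood of finite order can force the scarcity of functions or foliations found in \cite{FL,FR}.

Section \ref{sec:local} contains the approximation results in affine space. In Section \ref{sec:gluing} we construct the two charts and show how to reglue them without losing $C(k)$. Theorem \ref{thm:A} is proved in Section \ref{sec:proofA}. In Section \ref{sec:appl} we deduce Theorem \ref{thm:B}, and the density of algebraic structures among holomorphic anti-self-dual conformal structures. Section \ref{sec:surfaces} treats surfaces.

\section{Approximation by birational maps}\label{sec:local}

We use the maximum norm on $\CC^N$, with coordinates $w_1,\dots,w_N$ and basis $e_1,\dots,e_N$, and we write $K^\delta$ for the open $\delta$-neighborhood of a set $K$. Fix a coordinate subspace $W\subset\CC^N$ with $\dim W\geq2$. The coordinates which vanish on $W$ are the \emph{base coordinates}. A map from a subset of $\CC^N$ to $\CC^N$ is a \emph{$W$-map} if it leaves them unchanged.

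\begin{definition}
Let $v\in W\setminus\{0\}$ and take linear coordinates $(u,y)\in\CC^{N-1}\times\CC$ with $v=\partial/\partial y$. An \emph{elementary map of direction $v$} is a birational map
\begin{equation}\label{eq:elem}
E(u,y)=\Big(u,\ \frac{P(u)\,y+R(u)}{Q(u)}\Big),
\end{equation}
where $P,Q,R$ are polynomials. It is \emph{admissible} on a compact set $K$ if it has such an expression with $PQ$ nowhere zero on $K$. A map $K\to\CC^N$ is \emph{approximable} (with respect to $W$) if it is a uniform limit on $K$ of compositions $E_m\circ\dots\circ E_1$ of elementary maps, with each $E_j$ admissible on $E_{j-1}\circ\dots\circ E_1(K)$. A holomorphic $W$-map on an open set $D$ is \emph{flexible} if it is injective and approximable on every compact subset of $D$.
\end{definition}

If $\theta$ is approximable on $K$ and $\psi$ is approximable on a compact neighborhood of $\theta(K)$, then $\psi\circ\theta$ is approximable on $K$. In particular, compositions of flexible maps are flexible. Approximability is also preserved by adding idle base coordinates, and by fixing the value of a base coordinate.

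We call an open set $\Omega\subset\CC^N$ \emph{Runge} if every holomorphic function on $\Omega$ is a locally uniform limit of quotients of polynomials whose denominators depend only on the base coordinates and have no zero in $\Omega$. The following lemma is the argument of Anders\'en--Lempert and Forstneri\v c--Rosay \cite{AL,FoR}, with parameters as in \cite{Ku}, in which exact flows are replaced by their Euler approximations.

\begin{lemma}\label{lem:AL}
Let $K$ be compact, $\Omega$ Runge and $\delta>0$ with $K^\delta\subset\Omega$. If $f:\Omega^\delta\to W$ is holomorphic and $|f|\leq\delta/4$, then $\id+f$ is approximable on $K$.
\end{lemma}

\begin{proof}
By Cauchy's estimate $\|df\|\leq1/2$ on $\Omega^{\delta/2}$. Hence, for $w\in\Omega$ and $\lambda\in[0,1]$, the map $\zeta\mapsto w-\lambda f(\zeta)$ is a contraction of the closed ball of center $w$ and radius $\delta/4$. Its fixed point $\zeta_\lambda(w)$ is continuous in $(\lambda,w)$ and holomorphic in $w$. For $p\in K$, the path $\lambda\mapsto p+\lambda f(p)$ is a trajectory of the $W$-valued field $\xi_\lambda=f\circ\zeta_\lambda$, and these paths stay in a compact subset of $\Omega$.

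On a compact neighborhood of this subset we approximate $\xi_\lambda$ by a field which is piecewise constant in $\lambda$, and whose values are polynomial $W$-valued fields divided by polynomials in the base coordinates without zeros in $\Omega$. It remains to approximate the flow of one such value $\xi$.

Since $\dim W\geq2$, every polynomial vector field on $W$ is a finite sum of fields $g\,v$, where $v\in W$ and $g$ is a polynomial with $\partial_v^2g=0$. This is the decomposition into shears and overshears of \cite{AL}; see also \cite[Chapter 4]{Fo}. Applying it to the coefficient of each monomial in the base coordinates, we get $\xi=\sum g_iv_i$, where $g_i=(P_i(u)y+R_i(u))/Q(u)$ in coordinates adapted to $v_i$. For small $\epsilon$ the maps $\id+\epsilon g_iv_i$ are elementary and admissible on a given compact subset of $\Omega$, and their composition is $\id+\epsilon\xi+O(\epsilon^2)$ there. By the convergence of Euler's method, the iterates of this composition approximate the flow of $\xi$.
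\end{proof}

\begin{lemma}\label{lem:stable}
Let $D'\Subset\Omega\Subset D$ be open sets with $\Omega$ Runge, and let $\psi$ be flexible on $D$. Every holomorphic $W$-map $\psi'$ which is uniformly close enough to $\psi$ on $D$ is flexible on $D'$.
\end{lemma}

\begin{proof}
Choose $\delta$ with $(\overline{D'})^\delta\subset\Omega$ and $\Omega^\delta\Subset D$. The $W$-map $\theta=\psi^{-1}\circ\psi'$ is defined on $\Omega^\delta$ and is as close to the identity as we wish. So it is injective on $D'$, and approximable on $\overline{D'}$ by Lemma \ref{lem:AL}. The same then holds for $\psi'=\psi\circ\theta$.
\end{proof}

We next treat the transition maps that will occur. Suppose that there is a single base coordinate $t$, and denote the others by $z=(z_1,\dots,z_m)$, $m\geq2$. Let $\Aa\subset\CC^*$ be a closed annulus centered at $0$, and let $\RR$ be the ring of germs of holomorphic functions along $\Aa$. This ring is Euclidean with respect to the number of zeros in $\Aa$: as remainder of $f$ modulo $g$ one takes the Hermite interpolation polynomial of $f$ at the zeros of $g$. A \emph{system of sheets} is a union of finitely many graphs over $\Aa$ of elements of $\RR^m$, such that $(t,z_m)$ is injective on their disjoint union. The standard example is
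$$\Gamma_*=\Aa\times\{c_1,\dots,c_d\},\qquad c_j=(j,\dots,j).$$

\begin{prop}\label{prop:sheets}
Let $\Gamma$ and $\Gamma'$ be systems of sheets.
\begin{enumerate}[(1)]
\item $\Gamma$ has a fundamental system of Runge neighborhoods $D_\rho$, $0<\rho<\rho_0$, with $D_{\rho'}\Subset D_\rho$ for $\rho'<\rho$.
\item A $W$-map $\psi$ which is biholomorphic near $\Gamma$ and satisfies $\psi(\Gamma)=\Gamma'$ is flexible on a neighborhood of $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the maps which change a single coordinate by
\begin{equation}\label{eq:holelem}
z_i\longmapsto\alpha z_i+\beta,\qquad \alpha,\beta\in\RR[z_l:l\neq i].
\end{equation}
Truncating Laurent series, we see that they and their inverses are flexible where $\alpha\neq0$.

By Lagrange interpolation we can add to each $z_i$, $i<m$, an element of $\RR[z_m]$ so that $z_i$ becomes equal to $j$ on the $j$-th sheet. We can then do the same for $z_m$ with an element of $\RR[z_1]$. This gives a composition $\sigma$ of maps \eqref{eq:holelem} with $\alpha=1$ such that $\sigma(\Gamma)=\Gamma_*$. For small $\rho$, the set $\Gamma_*^\rho$ is a union of components of the product of an annulus and of $m$ unions of disjoint discs. So it is Runge, with powers of $t$ as denominators. The components of $\sigma$ lie in $\RR[z]$, hence $D_\rho=\sigma^{-1}(\Gamma_*^\rho)$ is Runge as well. This proves (1).

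For (2), straighten $\Gamma$ and $\Gamma'$ in this way, numbering their sheets compatibly. We may then assume that $\psi$ fixes $\Gamma_*$ pointwise. Its derivative in $z$ along the $j$-th sheet is a matrix $M_j\in\mathrm{GL}_m(\RR)$. As $\RR$ is Euclidean, $M_j$ is a product of invertible matrices $I+hE_{ii'}$, where $h\in\RR$ and $E_{ii'}$ is a matrix unit, possibly with $i=i'$. Let $L_j$ be a polynomial equal to $1$ at $j$ and to $0$ at the other points of $\{1,\dots,d\}$, and choose $l\neq i$. The map
$$z_i\longmapsto z_i+h(t)\,L_j(z_l)^2\,(z_{i'}-j)$$
is of type \eqref{eq:holelem}, with $\alpha\neq0$ on $\Gamma_*$. It fixes $\Gamma_*$, has derivative $I+hE_{ii'}$ along the $j$-th sheet, and has derivative $I$ along the others. After composing with inverses of such maps, we may assume that all $M_j=I$. Then $\psi-\id=O(\delta^2)$ on $\Gamma_*^{3\delta}$, and for small $\delta$ Lemma \ref{lem:AL} applies with $K=\overline{\Gamma_*^{\delta}}$ and $\Omega=\Gamma_*^{2\delta}$.
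\end{proof}

So far nothing is known about the approximating maps away from the compact set. The next step provides this control. We regard $\Pp(W)$ as a subspace of the hyperplane at infinity of $\Pp^N\supset\CC^N$.

\begin{definition}
A \emph{special map with center} $o\in\Pp(W)$ is an algebraic morphism $F:\CC^N\to\Pp^N$ such that $F(\CC^N)\subset\CC^N\cup\{o\}$, the set $F^{-1}(\CC^N)$ is non empty, and $F$ is an injective $W$-map on this set.
\end{definition}

Thus $F$ is an open immersion on $F^{-1}(\CC^N)$ and sends everything else to $o$. The identity is special, with any center.

\begin{lemma}\label{lem:special}
Let $E$ be an elementary map of direction $v$, admissible on a compact set $K$, and let $o\in\Pp(W)\setminus\{[v]\}$. There are special maps $E'$ with center $[v]$, arbitrarily close to $E$ on $K$, such that $E'(w)-w\in\CC v$ whenever $E'(w)\in\CC^N$, and which are regular at $o$ with $E'(o)=[v]$. Consequently, if $F$ is special with center $o$, then $E'\circ F$ is special with center $[v]$.
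\end{lemma}

\begin{proof}
Write $E$ as in \eqref{eq:elem}. Since $o\neq[v]$, there is a linear form $\lambda(u)$ which does not vanish at $o$. Fix integers $m>\max(\deg P,\deg Q)$ and $M>\max(1,\deg R)$. For $\epsilon\neq0$ put
$$P_1=P+\epsilon\lambda^m,\qquad Q_1=Q+\epsilon\lambda^m,\qquad G=P_1Q_1^2,$$
$$E'(u,y)=\Big(u,\ \frac{P_1y+R}{Q_1}+\frac{\epsilon}{G}+\epsilon\lambda^M\Big).$$
Then $E'\to E$ uniformly on $K$ as $\epsilon\to0$, and $E'$ is an automorphism of $\{G\neq0\}$. As a map to $\Pp^N$,
$$E'=[G:Gu:H],\qquad H=P_1Q_1(P_1y+R)+\epsilon+\epsilon G\lambda^M.$$
On $\{G=0\}$ we have $H=\epsilon$. So $E'$ is a morphism on $\CC^N$ which sends $\{G=0\}$ to $[v]$, and it is special.

The leading form of $H$ is $\epsilon^4\lambda^{3m+M}$, while $G$ and $Gu$ have degree at most $3m+1$. Hence $E'$ is regular, with value $[v]$, at every point at infinity where $\lambda\neq0$, and in particular at $o$. Finally, a special map with center $o$ takes its values in $\CC^N\cup\{o\}$, where $E'$ is regular. This gives the last assertion.
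\end{proof}

\begin{prop}\label{prop:special}
If $\psi$ is approximable on $K$ and $o\in\Pp(W)$, then $\psi$ is a uniform limit on $K$ of special maps with center $o$.
\end{prop}

\begin{proof}
We may assume that $\psi=E_m\circ\dots\circ E_1$ is a composition of admissible elementary maps. The identity is elementary in every direction and $\dim W\geq2$. After inserting identities, we may therefore assume that consecutive directions are not proportional and that the last one represents $o$. Starting from the identity, apply Lemma \ref{lem:special} to $E_1,\dots,E_m$ in turn, each time on a compact neighborhood of the corresponding image of $K$.
\end{proof}

Special maps are useful because they become open immersions after blowing up over their centers.

\begin{lemma}\label{lem:model}
Let $F_1,\dots,F_d:\CC^n\to\Pp^n$ be special maps, possibly for different subspaces $W$, with pairwise distinct centers $o_1,\dots,o_d$. There exist a smooth projective variety $X$, a birational morphism $X\to\Pp^n$ which is an isomorphism over $\Pp^n\setminus\{o_1,\dots,o_d\}$, and open immersions $\widetilde F_j:\CC^n\to X$ lifting the $F_j$.
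\end{lemma}

\begin{proof}
Consider first a single map $F$, with center $o$. It is birational, so the coordinates $x_1,\dots,x_n$ of its source are rational functions on $\Pp^n$, and $F_*\OO_{\CC^n}$ is a sheaf of rational functions. The graph of $F$ is closed in $\CC^n\times\Pp^n$. Hence $F$ is an affine morphism and $F_*\OO_{\CC^n}=\OO_{\Pp^n}[x_1,\dots,x_n]$.

Let $B$ be the sum of the polar divisors of the $x_i$, and consider the coherent sheaf
$$\mathfrak b=\OO_{\Pp^n}(B)\cap F_*\OO_{\CC^n}.$$
It has $1,x_1,\dots,x_n$ among its global sections. The $x_i$ are regular on the open set $F(\CC^n)\setminus\{o\}$, which is therefore disjoint from $B$. It follows that $\mathfrak b=\OO_{\Pp^n}(B)$ outside $o$, so the ideal $\mathfrak b(-B)\subset\OO_{\Pp^n}$ is trivial outside $o$. Its blow-up is $\mathrm{Proj}\bigoplus_{l\geq0}\mathfrak b^l$. The chart of this blow-up on which the section $1$ generates $\mathfrak b$ is the relative spectrum of $\bigcup_l\mathfrak b^l=F_*\OO_{\CC^n}$, which is $F:\CC^n\to\Pp^n$.

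In general, blow up the product of the $d$ ideals so obtained. As $F_j$ omits $o_i$ for $i\neq j$, each $F_j$ still lifts to an open immersion. Take for $X$ a projective resolution of singularities which is an isomorphism over the smooth locus.
\end{proof}

The last result of this section is the source of injectivity in Theorem \ref{thm:A}. Let $N\geq n\geq3$ and
\begin{equation}\label{eq:W}
W_0=\langle e_2,e_3,\dots,e_n\rangle,\qquad W_1=\langle e_1,e_3,\dots,e_n\rangle.
\end{equation}
Thus $W_0$-maps preserve $w_1$, and $W_1$-maps preserve $w_2$.

\begin{prop}\label{prop:separate}
For $i=0,1$, let $\psi_i$ be approximable with respect to $W_i$ on a compact set $K_i$, and assume that $|w_1w_2-1|<1/4$ on $\psi_0(K_0)$. Let $L_0\subset\{|w_1|\leq1/4\}$ and $L_1\subset\{|w_2|\leq1/4\}$ be compact. Then there are maps $F_i$, special with respect to $W_i$ and arbitrarily close to $\psi_i$ on $K_i$, which have distinct centers and satisfy
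$$F_0(L_0)\cap F_1(L_1)=\varnothing.$$
\end{prop}

\begin{proof}
By Proposition \ref{prop:special}, approximate $\psi_0$ by a special map $F$ with center $[e_2]$, and $\psi_1$ by a special map $F_1$ with center $[e_1]$. We may assume that $|w_1w_2-1|<1/4$ on $F(K_0)$. Let
$$T=\{w\in\CC^N:|w_1|\leq1/4,\ |w_2|\leq1/4\}.$$
The closure of $T$ in $\Pp^N$ contains neither $[e_1]$ nor $[e_2]$. Therefore $M_0=F(L_0)\cap T$ and $M_1=F_1(L_1)\cap T$ are compact subsets of $\CC^N$.

Consider the shear
$$E(w)=w+(2-2w_1w_2)^m\,e_3.$$
We have $|2-2w_1w_2|\leq1/2$ on $F(K_0)$ and $|2-2w_1w_2|\geq15/8$ on $T$. So, for large $m$, the map $E$ is close to the identity on $F(K_0)$ and $E(M_0)\cap M_1=\varnothing$. Apply Lemma \ref{lem:special} on $F(K_0)\cup M_0$, with $o=[e_2]$, to get $E'$ with these same two properties. Then $F_0=E'\circ F$ is special with center $[e_3]$.

Suppose that $F_0(p)=F_1(q)=w$ with $p\in L_0$ and $q\in L_1$. The centers are distinct, so $w\in\CC^N$. Then $w_1=p_1$ and $w_2=q_2$, whence $w\in M_1$. The point $F(p)$ lies in $\CC^N$ and differs from $w$ by a multiple of $e_3$, so $F(p)\in M_0$. This contradicts $E'(M_0)\cap M_1=\varnothing$.
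\end{proof}

\section{Charts and gluing}\label{sec:gluing}

In this section $C$ is a compact curve in a complex manifold $S$ of dimension $n\geq2$. We use three classical facts. A compact complex curve is projective. Holomorphic vector bundles on open Riemann surfaces are trivial, and their subbundles are direct summands. A closed Stein subspace of a complex manifold has a Stein neighborhood \cite{Siu}.

\begin{lemma}\label{lem:extend}
Let $Y$ be a closed reduced curve with finitely many singular points in a Stein manifold $M$ of dimension $n$. Let $f:Y\to\CC^n$ be a holomorphic map whose differential is injective on every Zariski tangent space. Then $f$ extends to a holomorphic map $M\to\CC^n$ whose differential is invertible along $Y$.
\end{lemma}

\begin{proof}
By Cartan's theorem B, $f$ has an extension $\chi$. The differentials at $p$ of the global sections of $\II_Y$ fill the annihilator of $T_pY$, and they can be prescribed at finitely many points at once. So we may assume that $d\chi$ is invertible at the singular points of $Y$.

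Let $\nu:\widetilde Y\to Y$ be the normalization, and let $T\subset\nu^*TM$ be the line subbundle determined by the tangent lines. The homomorphism $d\chi$ is injective on every fiber of $T$. In suitable frames it is therefore given by a matrix $\left(\begin{smallmatrix}1&*\\0&G\end{smallmatrix}\right)$, where $G$ is invertible over the singular points. Choose a holomorphic matrix $H$ on $\widetilde Y$ such that $e^H-G$ vanishes to high order at these finitely many points.

The homomorphism $d:\II_Y\to\nu_*T^\perp$ is $\OO_M$-linear and is surjective off the singular points. So its image contains all sections vanishing to a sufficiently high order over them. By theorem B again, $\left(\begin{smallmatrix}0&0\\0&e^H-G\end{smallmatrix}\right)$ is the differential along $Y$ of some $g\in H^0(M,\II_Y)^n$. The map $\chi+g$ has the required property.
\end{proof}

\begin{prop}\label{prop:charts}
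There exist a finite morphism $t:C\to\Pp^1$, neighborhoods $\Omega_0,\Omega_1\subset S$ of
$$C^0=\{|t|\leq6\}\qquad\text{and}\qquad C^1=\{|t|\geq1/6\},$$
and bounded locally biholomorphic maps
$$\chi_0=(a,z):\Omega_0\to\CC\times\CC^{n-1},\qquad \chi_1=(x,b,y):\Omega_1\to\CC\times\CC\times\CC^{n-2},$$
with the following properties.
\begin{enumerate}[(1)]
\item $C$ is smooth along $C^0$, which is a union of $d$ disjoint discs, each mapped isomorphically by $t$ onto its image. The map $\chi_0$ is injective and equals $(t,c_j)$ on the $j$-th disc.
\item $b=1/t$ on $C^1$, and $\mu:=(a,b,y)$ is locally biholomorphic along $A:=C^0\cap C^1$.
\item If $n\geq3$, then $\chi_1$ is injective and $(t,y_{n-2})$ is injective on $A$. In particular $\mu$ is injective near $A$.
\end{enumerate}
\end{prop}

\begin{proof}
The Zariski tangent spaces of $C$ have dimension at most $n$. Hence a generic projection of a projective embedding gives a morphism $[X_0:\dots:X_n]:C\to\Pp^n$ which is injective on tangent spaces, and which is an embedding if $n\geq3$. For general coordinates, $X_1$ has simple zeros at $d$ smooth points of $C$, the form $X_0$ does not vanish at these points, and $X_n/X_0$ separates them. Put $t=X_1/X_0$. After multiplying $X_1$ by a large constant, $\{|t|<7\}$ consists of $d$ smooth discs on which $t$ is a coordinate and on which $X_n/X_0$ has pairwise disjoint images.

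Apply Lemma \ref{lem:extend}, in a Stein neighborhood of $C\setminus t^{-1}(0)$, to
$$(X_2/X_1,\ X_0/X_1,\ X_3/X_1,\ \dots,\ X_n/X_1).$$
This gives $\chi_1$. Apply it also to the union of the $d$ open discs and the map $(t,c_j)$, and call the result $(a',z)$.

It remains to adjust $a'$ so that (2) holds. Let $\partial_x$ be the first coordinate vector field of $\chi_1$. It is nowhere tangent to $A$, because $db(\partial_x)=0$ and $b=1/t$. So, on the $j$-th annulus of $A$, the vector $dz(\partial_x)$ is a nowhere zero holomorphic function of $t$. Write a B\'ezout relation for its components, approximate the coefficients by Laurent polynomials, and multiply by a power of $t$. We obtain a polynomial map $\gamma_j:\CC\to\CC^{n-1}$ such that $\gamma_j(t)\cdot dz(\partial_x)$ has no zero on this annulus. Near the $j$-th disc set
$$a=a'+M\,\gamma_j(a')\cdot(z-c_j).$$
Then $\chi_0=(a,z)$ is still locally biholomorphic along $C^0$, and $da(\partial_x)\neq0$ on $A$ for large $M$. This is (2). Finally, a local biholomorphism which is injective on a compact set is injective near it, so all the assertions hold for small $\Omega_0$ and $\Omega_1$.
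\end{proof}

Fix $k\geq0$. Put $Z=C(k)$, $\TT=TS\otimes\OO_Z$ and $A'=\{1/5\leq|t|\leq5\}\subset A$. For $1<R\leq6$, the open subspaces $\{|t|<R\}$ and $\{|t|>1/R\}$ form a Stein cover of $Z$. Choose \v Cech cocycles $\xi_1,\dots,\xi_r$ for $R=6$ whose classes span the finite dimensional space $H^1(Z,\TT)$. In the chart $\chi_0$ they are polynomial in $z$ near each annulus. We may thus regard the $\xi_l$ as holomorphic vector fields on a neighborhood of $A'$ in $S$.

Fix a Riemannian metric on $S$. For small $\eta>0$ define
\begin{align*}
U_0&=\{p\in\Omega_0:|a(p)|<2,\ \dist(p,C^0)<\eta\},& U_0'&=U_0\cap\{|a|>1/4\},\\
U_1&=\{q\in\Omega_1:|b(q)|<2,\ \dist(q,C^1)<\eta\},& U_1'&=U_1\cap\{|b|>1/4\}.
\end{align*}
The union $U_0\cup U_1$ is a neighborhood of $C$. By compactness, for small $\eta$ we have $U_0\cap U_1=U_0'\cap U_1'$, and $U_0'$, $U_1'$ lie in any given neighborhood of $A'$.

An arbitrary perturbation of the gluing of $U_0$ and $U_1$ may destroy the curve. The following proposition says that the fields $\xi_l$ suffice to restore it.

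\begin{prop}\label{prop:glue}
Let $h(p,s,\tau)$ be a holomorphic map from a neighborhood of $A'\times\{0\}\times\{0\}$ in $S\times\CC^r\times\CC$ to $S$, such that
$$h(p,0,0)=p,\qquad \frac{\partial h}{\partial s_l}(p,0,0)=\xi_l(p).$$
For every small $\eta$ there are a disc $\Delta$ and a holomorphic map $s:\Delta\to\CC^r$, with $s(0)=0$, such that the gluing of $U_0\times\Delta$ and $U_1\times\Delta$ by
\begin{equation}\label{eq:glue}
(p,\tau)\sim(q,\tau)\iff p\in U_0',\quad q\in U_1',\quad q=h(p,s(\tau),\tau)
\end{equation}
is a deformation of $(S,C)$ constant to order $k$.
\end{prop}

\begin{proof}
Let first $s(\tau)$ be any holomorphic germ with $s(0)=0$. For small $\eta$ and $\Delta$, the relation \eqref{eq:glue} is the graph of a biholomorphism between open subsets. Since $ab=1$ on $A'$, we may also assume that it implies $|a(p)b(q)|>3/4$. Both factors have modulus less than $2$, so both have modulus greater than $3/8$. It follows that the graph is closed in $(U_0\times\Delta)\times(U_1\times\Delta)$. The quotient $\Ss$ is therefore a Hausdorff complex manifold. It is submersive over $\Delta$, with central fiber $U_0\cup U_1$.

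We now choose $s(\tau)$. Let $Z_0=Z\cap\{|t|<3/2\}$, $Z_1=Z\cap\{|t|>2/3\}$ and $Z_{01}=Z_0\cap Z_1$. The map of Fr\'echet spaces
$$\TT(Z_0)\oplus\TT(Z_1)\oplus\CC^r\to\TT(Z_{01}),\qquad(\zeta_0,\zeta_1,s)\mapsto\zeta_0-\zeta_1+\sum s_l\xi_l,$$
is surjective and has finite dimensional kernel. So it has a continuous linear right inverse $(\Lambda_0,\Lambda_1,\Lambda)$:
\begin{equation}\label{eq:split}
\Lambda_0\zeta-\Lambda_1\zeta+\sum(\Lambda\zeta)_l\,\xi_l=\zeta.
\end{equation}
A function on $Z_{01}$ is given, on the $j$-th annulus, by a polynomial of degree at most $k$ in $z-c_j$ with holomorphic coefficients. Those with bounded coefficients form a Banach algebra. Let $\BB\subset\TT(Z_{01})$ be the Banach space of fields whose components in the chart $\chi_0$ lie in this algebra.

For $\zeta\in\BB$, the continuity of $\Lambda_0$ and $\Lambda_1$ bounds $\Lambda_0\zeta$ on the compact set $\{|t|\leq1\}$, and $\Lambda_1\zeta$ on $\{|t|\geq1\}$, by a multiple of $\|\zeta\|$. Then \eqref{eq:split} bounds each of them on the other half of $Z_{01}$. Hence $\Lambda_0$ and $\Lambda_1$ induce bounded operators of $\BB$. Moreover, for small $\zeta$, the formula
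$$\chi_i\circ f_i^\zeta=\chi_i|_{Z_i}+d\chi_i(\Lambda_i\zeta)$$
defines holomorphic maps $f_i^\zeta:Z_i\to U_i$, uniformly close to the inclusions, with $f_i^\zeta(Z_{01})\subset U_i'$. Consider
$$\Phi(\zeta,\tau)=\chi_0\circ h(f_0^\zeta,\Lambda\zeta,\tau)-\chi_0\circ f_1^\zeta\qquad\text{on }Z_{01}.$$
By Taylor expansion and Cauchy's estimates, $\Phi$ is a holomorphic map from a neighborhood of the origin of $\BB\times\CC$ to $\BB$. We have $\Phi(0,0)=0$, and $\partial_\zeta\Phi(0,0)=\id$ by \eqref{eq:split}. The implicit function theorem gives a holomorphic germ $\zeta(\tau)$ with $\zeta(0)=0$ and $\Phi(\zeta(\tau),\tau)=0$.

Put $s(\tau)=\Lambda\zeta(\tau)$. The maps $f_0^{\zeta(\tau)}$ and $f_1^{\zeta(\tau)}$ then glue to a holomorphic map $Z\times\Delta\to\Ss$ over $\Delta$, which is the inclusion for $\tau=0$. As $Z$ is compact, it is a closed embedding once $\Delta$ is small enough.
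\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proofA}

Let $n\geq3$. We use the charts and the fields $\xi_l$ of Section \ref{sec:gluing}, and the subspaces $W_0,W_1$ of \eqref{eq:W}. The parameters $s\in\CC^r$ and $\tau\in\CC$ are treated as additional base coordinates.

\medskip\noindent
{\it Step 1: two flexible maps.}
For $i=0,1$, the map $\psi_i=\mu\circ\chi_i^{-1}$ is a $W_i$-map which is biholomorphic near $\chi_i(A')$. Take $w_1$ as base coordinate if $i=0$, and $w_2$ if $i=1$. By Proposition \ref{prop:charts}, both $\chi_i(A')$ and $\mu(A')$ are systems of sheets. Proposition \ref{prop:sheets} gives, after a change of index, Runge neighborhoods $D^i_\rho$ of $\chi_i(A')$, $1\leq\rho\leq3$, such that $D^i_{\rho'}\Subset D^i_\rho$ for $\rho'<\rho$ and $\psi_i$ is flexible on $D^i_3$. We take them so small that $\chi_i^{-1}$ is defined near $\overline{D^i_3}$ and maps this set into the region where the $\xi_l$ are defined and $|ab-1|<1/8$. The products
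$$\widehat D^i_\rho=D^i_\rho\times\{|s|<\rho\}\times\{|\tau|<\rho\}\subset\CC^{n+r+1}$$
are Runge too.

Since $W_0+W_1=\CC^n$, we can write $d\mu(\xi_l)=\xi_l^0-\xi_l^1$, where $\xi_l^i$ is holomorphic with values in $W_i$. Define
$$\Psi_i^0(w,s,\tau)=\Big(\psi_i(w)+\sum_l s_l\,\xi^i_l(\chi_i^{-1}(w)),\ s,\ \tau\Big).$$
We are free to multiply all the $\xi_l$ by a small non zero constant. By Lemma \ref{lem:stable}, we may then assume that $\Psi^0_i$ is flexible on $\widehat D^i_2$, and that for some $\epsilon>0$
\begin{equation}\label{eq:hyperbola}
|w_1w_2-1|<1/4\quad\text{at all points within distance $\epsilon$ of }\Psi_0^0(\widehat D^0_2)\cup\Psi_1^0(\widehat D^1_2).
\end{equation}

\medskip\noindent
{\it Step 2: interpolation of special maps.}
Fix a dense sequence $\tau_1,\tau_2,\dots$ of distinct points of $\{0<|\tau|<1\}$, and numbers $2=\rho_0>\rho_1>\dots>1$. Consider the compact subsets of $\CC^{n+r}$
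$$L_0=\big(\overline{\chi_0(\Omega_0)}\cap\{|w_1|\leq\tfrac14\}\big)\times\{|s|\leq1\},\qquad
L_1=\big(\overline{\chi_1(\Omega_1)}\cap\{|w_2|\leq\tfrac14\}\big)\times\{|s|\leq1\}.$$
For a map $\Psi$ preserving $\tau$, write $\Psi|_{\tau}$ for the induced map in the variables $(w,s)$. We construct, for $j\geq1$, flexible $W_i$-maps $\Psi^j_i$ on $\widehat D^i_{\rho_j}$ such that:
\begin{enumerate}[(a)]
\item $|\Psi_i^j-\Psi_i^{j-1}|\leq2^{-j}\epsilon$ on $\widehat D^i_{\rho_j}$;
\item $\Psi^j_i|_\tau=\Psi_i^{j-1}|_\tau$ for $\tau\in\{0,\tau_1,\dots,\tau_{j-1}\}$;
\item $\Psi^j_0|_{\tau_j}$ and $\Psi^j_1|_{\tau_j}$ are restrictions of special maps $F^j_0,F^j_1:\CC^{n+r}\to\Pp^{n+r}$, for $W_0$ and $W_1$ respectively, which have distinct centers and satisfy $F_0^j(L_0)\cap F_1^j(L_1)=\varnothing$.
\end{enumerate}
Suppose that the $\Psi_i^{j-1}$ are given, and fix $\rho$ with $\rho_j<\rho<\rho_{j-1}$. The map $\Psi_i^{j-1}|_{\tau_j}$ is approximable on $K_i=\overline{D^i_\rho}\times\{|s|\leq\rho\}$. By (a) and \eqref{eq:hyperbola}, Proposition \ref{prop:separate} applies. It gives special maps $F_i^j$, arbitrarily close to $\Psi_i^{j-1}|_{\tau_j}$ on $K_i$, with the properties required in (c). Let $p_j$ be a polynomial which vanishes at $0,\tau_1,\dots,\tau_{j-1}$ and equals $1$ at $\tau_j$, and set
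$$\Psi^j_i=\Psi_i^{j-1}+p_j(\tau)\,\big(F^j_i-\Psi_i^{j-1}|_{\tau_j}\big)\qquad\text{on }\widehat D^i_\rho.$$
The added term takes its values in $W_i$, and (b) and (c) hold. If the approximation is close enough, then (a) holds, and $\Psi_i^j$ is flexible on $\widehat D^i_{\rho_j}$ by Lemma \ref{lem:stable}.

By (a), the maps $\Psi^j_i$ converge uniformly on $\widehat D^i_1$ to a holomorphic map $\Psi_i$. It satisfies
$$\Psi_i|_0=\Psi^0_i|_0,\qquad \Psi_i|_{\tau_j}=F_i^j\quad\text{for all }j,$$
and $|w_1w_2-1|<1/4$ on its image.

\medskip\noindent
{\it Step 3: the deformation.}
Let $G_i(p,s,\tau)\in\CC^n$ consist of the first $n$ components of $\Psi_i(\chi_i(p),s,\tau)$. Then
$$G_i(\cdot,s,0)=\mu+\sum_l s_l\xi_l^i.$$
There are neighborhoods $V'\Subset V$ of $A'$, with $\chi_i(V)\Subset D_1^i$, such that for small $(s,\tau)$ the map $G_1(\cdot,s,\tau)$ is injective on $V$ and the image of $V$ contains $G_0(V',s,\tau)$. For $p\in V'$, define $h(p,s,\tau)\in V$ by
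$$G_1(h(p,s,\tau),s,\tau)=G_0(p,s,\tau).$$
Then $h(p,0,0)=p$ and $\partial h/\partial s_l(\cdot,0,0)=d\mu^{-1}(\xi_l^0-\xi_l^1)=\xi_l$. Apply Proposition \ref{prop:glue}, with $\eta$ so small that $U_0',U_1'\Subset V'$. We get a deformation $\Ss\to\Delta$ of $(S,C)$, constant to order $k$. Its fiber $S_\tau$ is obtained from $U_0\sqcup U_1$ by identifying $p\in U_0'$ with $q\in U_1'$ exactly when
\begin{equation}\label{eq:G}
G_0(p,s(\tau),\tau)=G_1(q,s(\tau),\tau).
\end{equation}
We may assume that $|\tau|<1$ and $|s(\tau)|<1$ on $\Delta$. Let $\Delta_{\mathrm{alg}}=\Delta\cap\{\tau_1,\tau_2,\dots\}$.

\medskip\noindent
{\it Step 4: the projective embedding.}
Let $\tau=\tau_j\in\Delta_{\mathrm{alg}}$. Restricting $F_i^j$ to $\CC^n\times\{s(\tau)\}$, we obtain special maps $F_0,F_1:\CC^n\to\Pp^n$ with distinct centers, such that $F_i\circ\chi_i=G_i(\cdot,s(\tau),\tau)$ on $U_i'$. Let $X_\tau\to\Pp^n$ and $\widetilde F_0,\widetilde F_1$ be given by Lemma \ref{lem:model}. The maps
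$$\iota_i=\widetilde F_i\circ\chi_i:U_i\longrightarrow X_\tau$$
are open embeddings. It remains to show that $\iota_0(p)=\iota_1(q)$ if and only if $p$ and $q$ are identified in $S_\tau$.

If they are identified, then by \eqref{eq:G} the points $\iota_0(p)$ and $\iota_1(q)$ lie over the same point of $\CC^n$. They are equal, because $X_\tau\to\Pp^n$ is an isomorphism over $\CC^n$.

Conversely, suppose that $\iota_0(p)=\iota_1(q)$, and let $w=F_0(\chi_0(p))=F_1(\chi_1(q))$. As the centers are distinct, $w\in\CC^n$; hence $w_1=a(p)$ and $w_2=b(q)$. By (c), these two numbers cannot both have modulus at most $1/4$. So $p\in U_0'$ or $q\in U_1'$. In either case $w$ is a value of $G_0$ or of $G_1$, and therefore $|w_1w_2|>3/4$. Since $|w_1|,|w_2|<2$, both moduli exceed $3/8$. Thus $p\in U_0'$ \emph{and} $q\in U_1'$, and \eqref{eq:G} holds.

Consequently $\iota_0$ and $\iota_1$ define an open embedding $S_\tau\hookrightarrow X_\tau$. Assertion (2) of the theorem is part of Lemma \ref{lem:model}. \qed

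\begin{remark}
Theorem \ref{thm:A} does not extend to projective submanifolds of dimension two. Let $Y$ be an abelian surface, embedded as the central fiber of a one-parameter family of tori with very general Kodaira--Spencer class. No ample line bundle of $Y$ extends to the first infinitesimal neighborhood, which therefore embeds in no projective variety.
\end{remark}

\section{Non-reduced curves and twistor spaces}\label{sec:appl}

To deduce Theorem \ref{thm:B} we only need some ambient complex manifold.

\begin{lemma}\label{lem:ambient}
Let $Z$ be a connected projective scheme of dimension one whose Zariski tangent spaces have dimension at most $n$, where $n\geq2$. Then $Z$ is a closed analytic subspace of a complex manifold of dimension $n$.
\end{lemma}

\begin{proof}
Let $C=Z_{\mathrm{red}}$ and let $\NN$ be the nilradical of $\OO_Z$. Choose a finite set $\Sigma\subset C$ such that $C'=C\setminus\Sigma$ is smooth and affine, and $\NN/\NN^2$ is free on each of its components. The scheme $Z\setminus\Sigma$ retracts onto $C'$, by smoothness, and $\NN/\NN^2$ has rank at most $n-1$. The retraction, together with lifts of a basis of $\NN/\NN^2$, embeds $Z\setminus\Sigma$ in $M_1=C'\times\CC^{n-1}$.

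A small analytic neighborhood $Z_0$ of $\Sigma$ in $Z$ is a closed subspace of a disjoint union $M_0$ of balls centered at the points of $\Sigma$. We may assume that the reduction of $Y=Z_0\setminus\Sigma$ is a union of punctured discs. Over each of them $M_1$ is an open subset of $\CC^n$. So the inclusion $Y\to M_1$ extends to a holomorphic map $\varphi$ on a Stein neighborhood of $Y$ in $M_0\setminus\Sigma$.

Along $Y_{\mathrm{red}}$ the Zariski tangent spaces of $Y$ form a subbundle $T\subset TM_0$, on which $d\varphi$ is injective. The differentials of the ideal of $Y$ generate $T^\perp$. By Cartan's theorem B, we can thus add to $d\varphi$ any homomorphism vanishing on $T$, without changing $\varphi|_Y$. All the bundles involved are trivial and split, so we can make $d\varphi$ invertible along $Y_{\mathrm{red}}$.

Let $\varrho_0$ be the distance to the center on each ball of $M_0$, normalized so that the radius is $5$. Then $\varphi$ is biholomorphic near $K=C\cap\{1\leq\varrho_0\leq4\}$, and it matches the two copies of $Z$ there. Choose a continuous function $\varrho_1$ on $M_1$ with $\varrho_1\circ\varphi=\varrho_0$ near $K$ and $\varrho_1>4$ on $C\setminus\{\varrho_0\leq4\}$. Let $U_0$ be the intersection of $\{\varrho_0<3\}$ with a thin neighborhood of $C$ in $M_0$. Let $U_1$ be the intersection of $\{\varrho_1>2\}$ with a thin neighborhood of $C\setminus\{\varrho_0<2\}$ in $M_1$. Identify $p\in U_0\cap\{\varrho_0>2\}$ with $\varphi(p)$ whenever $\varphi(p)\in U_1$. Identified points satisfy $\varrho_0=\varrho_1$, so the graph of the identification is closed in $U_0\times U_1$. The quotient is the required manifold.
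\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The condition on tangent spaces is clearly necessary. If it holds, embed $Z$ in a complex manifold $S$ of dimension $n$ by Lemma \ref{lem:ambient}, and put $C=Z_{\mathrm{red}}$. Then $Z\subset C(k)$ for some $k$. By Theorem \ref{thm:A}, $C(k)$ embeds analytically in a smooth rational projective $n$-fold $X_\tau$. The resulting embedding of $Z$ is algebraic by GAGA.
\end{proof}

The next application uses the full strength of Theorem \ref{thm:A}. We recall Penrose's correspondence \cite{Pen,Hit}. The smooth rational curves with normal bundle $N\simeq\OO(1)^{\oplus2}$ in a complex threefold form a complex manifold of dimension four, with tangent spaces $H^0(N)$. The sections of $N$ which have a zero are the null vectors of a holomorphic anti-self-dual conformal structure, and every such structure arises locally in this way. If the threefold is projective, the structure is \emph{algebraic}: the four-manifold is a Zariski open subset of the Hilbert scheme, and the null cones form an algebraic subvariety of its tangent bundle.

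\begin{cor}\label{cor:twistor}
Every germ of holomorphic anti-self-dual conformal structure in dimension four is the member $[g_0]$ of a holomorphic family $[g_\tau]$ of such structures, defined on a fixed ball, with the following property. For a dense set of $\tau$, the structure $[g_\tau]$ is isomorphic to an open part of the algebraic structure associated with a smooth rational projective threefold.
\end{cor}

\begin{proof}
Let $(S,C)$ be the threefold and the rational curve which correspond to the germ, and let $\Ss\to\Delta$ be given by Theorem \ref{thm:A}. The normal bundle of $C$ in $\Ss$ is $\OO(1)^{\oplus2}\oplus\OO$, which has no $H^1$. By Kodaira's theorem \cite{Ko1}, the small deformations of $C$ in $\Ss$ form a manifold of dimension five. Each of them lies in a fiber $S_\tau$, where it has normal bundle $\OO(1)^{\oplus2}$. The function $\tau$ is a submersion on this manifold near $C$, since $C\times\Delta$ provides a section. So the manifold is locally the product of a ball and a disc, and Penrose's construction on each slice gives the family $[g_\tau]$. For $\tau\in\Delta_{\mathrm{alg}}$, the slice is an open subset of the Hilbert scheme of $X_\tau$.
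\end{proof}

\section{Curves in surfaces}\label{sec:surfaces}

For $n=2$ there is no third coordinate with which to separate the charts. We keep the chart $\chi_1$ unchanged, and use one special map for each of the $d$ discs of $C^0$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $W=\CC^2$ and use the notation of Section \ref{sec:gluing}. Let $A_j$ be the $j$-th annulus of $A'$. The elementary map
$$E_j(a,z)=(a,\ z-j+1/a)$$
sends $\chi_0(A_j)$ onto $H=\{w_1w_2=1,\ 1/5\leq|w_1|\leq5\}$. For small $\rho$, the neighborhoods $D_\rho=E_j\big(\chi_0(A_j)^\rho\big)$ of $H$ are Runge. Indeed, $\CC[w_1,1/w_1,w_2]$ is dense in $\OO(D_\rho)$, and $1/w_1=w_2\sum_{m\geq0}(1-w_1w_2)^m$ on $D_\rho$.

We claim that $\psi_j=\chi_1\circ(E_j\circ\chi_0)^{-1}$ is flexible near $H$. It is injective there, because $b$ is injective on $A_j$. Near $A_j$ the map $\mu=(a,b)$ is a chart, and $\psi_j$ is the composition of $\mu\circ(E_j\circ\chi_0)^{-1}$, which preserves $w_1$ and fixes $H$, with $\chi_1\circ\mu^{-1}$, which preserves $w_2$. These two factors agree to first order along $H$ with maps of the form
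$$\alpha(w)=\Big(w_1,\ \frac1{w_1}+u_1(w_1)\Big(w_2-\frac1{w_1}\Big)\Big),\qquad
\beta(w)=\Big(g(w_2)+u_2(w_2)\Big(w_1-\frac1{w_2}\Big),\ w_2\Big),$$
where $g,u_1,u_2$ are holomorphic on the annulus and $u_1,u_2$ have no zeros. Truncating Laurent series shows that $\alpha$ and $\beta$ are flexible near $H$. The map $\beta^{-1}\circ\psi_j\circ\alpha^{-1}$ differs from the identity by $O(\rho^2)$ on $D_{3\rho}$. Lemma \ref{lem:AL} applies to it with $K=\overline{D_\rho}$, $\Omega=D_{2\rho}$ and $\delta=c\rho$, for a fixed small $c>0$ and all small $\rho$. This proves the claim.

As in Step 1 of Section \ref{sec:proofA}, after rescaling the $\xi_l$, the maps
$$\Psi_j^0(w,s,\tau)=\Big(\psi_j(w)+\sum_ls_l\,d\chi_1(\xi_l)\big((E_j\circ\chi_0)^{-1}(w)\big),\ s,\ \tau\Big)$$
are flexible on the product of a neighborhood of $H$ with $\{|s|<2,\ |\tau|<2\}$. Fix distinct points $o_1,\dots,o_d$ of $\Pp(W)$. We run the induction of Step 2 for each $j$, with one change. At the $m$-th stage we use Proposition \ref{prop:special} to approximate $\Psi_j^{m-1}|_{\tau_m}\circ(E_j\times\id)$ by a special map $F_j^m$ with center $o_j$, and we interpolate the value $F_j^m\circ(E_j\times\id)^{-1}$ at $\tau_m$.

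In the limit we obtain holomorphic maps $G_j(p,s,\tau)\in\CC^2$, defined for $p$ near $A_j$ and $|s|,|\tau|<1$, such that
$$G_j(\cdot,s,0)=\chi_1+\sum_ls_l\,d\chi_1(\xi_l),\qquad \big(G_j(p,s,\tau_m),s\big)=F^m_j(\chi_0(p),s).$$
Near $A_j$ put $h=\chi_1^{-1}\circ G_j$, where $\chi_1$ is inverted on a neighborhood of $A_j$. Proposition \ref{prop:glue} gives a deformation $\Ss\to\Delta$ which is constant to order $k$.

Let $\tau=\tau_m\in\Delta$. Restrict the $F_j^m$ to $s=s(\tau)$, call the resulting special maps $F_j$, and let $X\to\Pp^2$ be given by Lemma \ref{lem:model}. Consider the map $\chi_1:U_1\to\CC^2\subset X$, and the maps $\widetilde F_j\circ\chi_0$ on the parts of $U_0$ around the $d$ discs. They are locally biholomorphic, and they agree at identified points. Hence they define a locally biholomorphic map $S_\tau\to X$.
\end{proof}

\begin{remark}\label{rem:sharp}
The maps of Theorem \ref{thm:C} cannot in general be made injective, even near $C$ and for $k=1$. A smooth rational curve of self-intersection $5$ in a smooth projective surface has the same germ of neighborhood as a hyperplane section of a surface of minimal degree in $\Pp^6$ \cite[Proposition 3.3]{Lv}. Such a surface is a scroll or a cone, and its rulings retract the germ onto the curve.

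On the other hand, a non zero class in $H^1(\Pp^1,T\Pp^1\otimes\OO(-5))\simeq\CC^2$ defines a double structure $Z$ on $\Pp^1$, with conormal bundle $\OO(-5)$, which admits no retraction onto $\Pp^1$ \cite{BE}. This scheme has embedding dimension two and lies in no smooth projective surface. By Lemma \ref{lem:ambient}, it is the first infinitesimal neighborhood of a rational curve in a complex surface. So the hypothesis $n\geq3$ is necessary in both Theorem \ref{thm:A} and Theorem \ref{thm:B}.
\end{remark}

\end{document}
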